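# Spherical collapse in scalar-Gauss-Bonnet gravity: eliminating elliptic regions with Galileon interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In scalar-Gauss-Bonnet gravity the equations of spherical collapse can change type from hyperbolic to elliptic. Simulations have shown that a Ricci coupling avoids this for particular initial data. We prove that suitable derivative interactions avoid it for all data. For any Gauss-Bonnet coupling function with isolated critical points, we construct a Horndeski theory that is equivalent to the original one at four-derivative order and whose spherical characteristic discriminant is a perfect square. No bound on the curvature is needed. Away from the centre, strict hyperbolicity is preserved along characteristics and the spherical initial value problem is locally well-posed. For couplings without critical points, the theory is defined for all values of the scalar and its gradient. For the quadratic scalarization model, with or without a Ricci coupling, it is defined for all timelike and null gradients, and for spacelike gradients up to a bound. We also show that no value of the Ricci coupling alone excludes elliptic regions.

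***Introduction.—*** A coupling $f(\phi)\mathcal G$ between a scalar and the Gauss-Bonnet invariant gives black holes hair [1] and can trigger spontaneous scalarization [2]. Nonlinear predictions in this scalar-Gauss-Bonnet (sGB) theory require a well-posed initial value problem (IVP). Such formulations exist when the curvature and the derivatives of the scalar are small on the scale set by $f$ [3]. Outside that regime, spherical collapse can produce regions where the equations are elliptic [4]. This change of type is gauge invariant [5, 6].

Thaalba, Bezares, Franchini and Sotiriou [7] proposed curing the problem with further interactions. They found numerically that a large enough coupling $\phi^2R$ removes the naked elliptic regions for two families of scalar pulses. The effect was later confirmed with horizon-penetrating coordinates and gauge-invariant diagnostics [6], and studied in $3+1$ dimensions [8]. These results concern selected data and couplings. Indeed, a Ricci coupling can also raise the mass below which static black holes lose hyperbolicity [9]. Other approaches modify the equations with driver fields [10] or add higher-derivative regularizing terms [11]. They apply without symmetry, but they introduce additional modes.

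Here we ask whether interactions that keep the field equations second order can exclude elliptic regions from spherical evolution altogether. We show that they can. The spherical scalar equation is of Monge-Ampère type, and the discriminant of such an equation depends only on first derivatives [12]. This fact was recently used to prove loss of hyperbolicity in the $D\to4$ Einstein-Gauss-Bonnet theory [13]. We use it in the opposite direction, choosing the interactions so that the discriminant cannot be negative.

***The theory.—*** Our starting point is

$$S_0=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[F(\phi)R+X+f(\phi)\mathcal G\big],\qquad X=-\tfrac12(\nabla\phi)^2 .\tag{1}$$

The model of Ref. [7] has $f=\alpha\phi^2/2$ and $F=1-\beta\phi^2/4$. We set $F=1$ for now, and let $f$ be any smooth function on $\mathbb R$ with isolated critical points. We seek a completion in the Horndeski class [14, 15],

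$$\begin{aligned}\mathcal L={}&f\mathcal G+G_2-G_3\Box\phi+G_4R+G_{4X}\big[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\big]+G_5G^{\mu\nu}\phi_{\mu\nu}\\&-\tfrac16G_{5X}\big[(\Box\phi)^3-3\Box\phi\,\phi_{\mu\nu}\phi^{\mu\nu}+2\phi_{\mu\nu}\phi^{\nu\gamma}\phi_\gamma{}^{\mu}\big],\end{aligned}\tag{2}$$

where $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ and the $G_i(\phi,X)$ are smooth.

It is easiest to specify the theory through its field equations. On an interval where $f'\neq0$, define

$$\lambda=4f,\quad a=4f',\quad c=\frac1{4a^2},\quad x=(\nabla\lambda)^2,\quad \Phi_{\mu\nu}=\nabla_\mu\nabla_\nu\lambda,\quad \Pi_{\mu\nu}=\nabla_\mu\lambda\nabla_\nu\lambda .$$

We use a shorthand similar to the differential forms of Ref. [16]. The symbols $g,\Phi,\Pi$ have weight one. The symbol $\mathsf R$ stands for $\frac14R^{\beta_1\beta_2}{}_{\alpha_1\alpha_2}$ and has weight two. A product of weight three denotes the tensor obtained by contraction with $\delta^{\mu\alpha_1\alpha_2\alpha_3}_{\nu\beta_1\beta_2\beta_3}$. A product of weight four denotes the scalar obtained by full contraction with the same delta. These products commute, and $\Pi^2=0$. For example,

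$$g^3=6\delta^\mu_\nu,\qquad \mathsf Rg=-G^\mu{}_\nu,\qquad 4\mathsf R^2=\mathcal G .$$

All coefficients of the theory are generated by the linear system

$$\ddot z=-cz,\qquad \ddot y=-cy+2cz ,\tag{3}$$

where a dot denotes $d/d\lambda$. For each starting point $\lambda_0$ we need two solutions. The first, $(y,z)$, has $y=z=1$ and $\dot y=\dot z=0$ at $\lambda_0$. The second, $(\bar y,\bar z)$, has $\bar y=\bar z=0$ and $\dot{\bar y}=-\dot{\bar z}=1$ there. With $m=z/y$, set

$$\begin{gathered}D=y\dot{\bar y}-\dot y\bar y,\qquad x=\frac{z\bar y-y\bar z}{D},\qquad b=\frac{D^{3/2}}{y^2},\\ p=\frac{\dot y}{y},\qquad u=m+xp,\qquad 2\kappa=2up-xp^2+\dot m .\end{gathered}\tag{4}$$

On the region $D>0$, the relation for $x$ can be solved for $\lambda_0(\lambda,x)$, as shown in the Appendix. Thus $b,p,u,\kappa$ become functions of $(\lambda,x)$. A subscript $0$ on $a$, $c$ or $\phi$ will mean evaluation at $\lambda_0$.

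Let $\sigma=-b_x/(3b)$ and $\zeta=4\sigma^2+2\sigma_x$. Introduce a shifted Hessian and a shifted curvature,

$$\begin{gathered}Y=\Phi-ug-cx\Pi,\qquad \hat{\mathsf R}=\mathsf R+\rho,\\ \rho=\sigma Y^2+(pg+c\Pi)Y+\kappa g^2+c(u-1)g\Pi .\end{gathered}\tag{5}$$

The metric and scalar equations are

$$\mathcal E:=b\,\hat{\mathsf R}\,Y=0,\tag{6}$$

$$\mathcal S:=b\Big[\tfrac12\hat{\mathsf R}^2+\hat{\mathsf R}Y\rho_\Phi-\tfrac14\zeta Y^4-\tfrac23u_{xx}Y^3g\Big]=0,\tag{7}$$

where $\rho_\Phi=\partial\rho/\partial\Phi=2\sigma Y+pg+c\Pi$.

**Proposition.** *There are smooth functions $G_2,\dots,G_5$, defined on an open set $\mathcal U\supset\{X=0\}$ of the $(\phi,X)$ plane, for which the Euler-Lagrange expressions of (2) are $\mathcal E$ and $E_\phi=2a\mathcal S$. In particular, these expressions extend smoothly across $f'=0$. Moreover:*

*(a) If $f'$ has no zeros, then $\mathcal U=\mathbb R^2$.*

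*(b) If the only critical point of $f$ is a nondegenerate minimum, at which $f=0$, then $\mathcal U\supset\{X>-f/(4f'^2)\}$. For $f=\alpha\phi^2/2$ with $\alpha>0$, this set is $X>-1/(8\alpha)$.*

*(c) Counting powers of $f$ and its derivatives,*

$$\begin{aligned}G_2&=X+O(f^2X^3),& G_3&=4f'X+O(f^2X^2),\\ G_4&=1+4f'^2X^2+O(f^3X^3),& G_5&=32f'^3X^2+O(f^4X^3).\end{aligned}\tag{8}$$

The proof is in the Appendix. Case (a) covers the shift-symmetric and dilatonic couplings. For $f=\alpha\phi$ the coefficients are elementary. With $\vartheta=(\phi-\phi_0)/2$,

$$D=\cos^2\vartheta-\vartheta^2,\quad -4\alpha X=\frac{\vartheta+\sin\vartheta\cos\vartheta}{D},\quad u=\frac{\cos^2\vartheta}{D},\quad y=\cos\vartheta+\vartheta\sin\vartheta .$$

By Eq. (8), the only new four-derivative term is the cubic Galileon $-4f'X\Box\phi$. The redefinition $\phi\to\phi+4f'X$ removes it at that order. Hence (1) and (2) define the same four-derivative effective field theory. The new terms are also at least cubic in derivatives of $\phi$. They therefore leave linear perturbations of solutions with constant scalar unchanged, including all scalarization thresholds.

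***Evolution in spherical symmetry.—*** Write $ds^2=g_{ij}dx^idx^j+r^2d\Omega^2$, with $i,j\in\{0,1\}$. In the spherical equations, traces and determinants refer to $2\times2$ blocks with one index raised. We write $\tilde A=(\operatorname{tr}A)g-A$ for the adjugate and set $A\times B=\operatorname{tr}(\tilde AB)$.

The curvature has three parts. They are the Gaussian curvature $k$ of $g_{ij}$, the block $L_{ij}=-\nabla_i\nabla_jr/r$, and $\psi=[1-(\nabla r)^2]/r^2$. Let $\hat k,\hat L,\hat\psi$ be the corresponding parts of $\hat{\mathsf R}$. The angular eigenvalue of $Y$ is $-\mu$, where

$$\mu=u-\frac{\nabla r\cdot\nabla\lambda}{r}.\tag{9}$$

Both $\mu$ and $\hat\psi$ contain only first derivatives. In general relativity $\mu=1$.

The $ij$ and angular components of Eq. (6) are

$$2\mu\hat L=\hat\psi\,Y,\qquad \mu\hat k=\hat L\times Y .\tag{10}$$

For $\mu\ne0$ they determine $\nabla_i\nabla_jr$ and $k$ algebraically in terms of $\phi_{ij}$. After this elimination, $E_\phi=0$ is a single equation for $\phi_{ij}$. Its effective inverse metric and discriminant are

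$$\mathcal P^{ij}=\mu^2\frac{\partial E_\phi}{\partial\phi_{ij}},\qquad \Delta=\det\mathcal P^i{}_j .\tag{11}$$

This is the gauge-invariant diagnostic of Refs. [5, 6], up to normalization. In an orthonormal frame the characteristic speeds are

$$v_\pm=\frac{\mathcal P^{01}\pm\sqrt\Delta}{\mathcal P^{00}} .\tag{12}$$

Thus $\Delta>0$ means strict hyperbolicity, and $\Delta<0$ marks an elliptic region.

***Initial data.—*** We pose data on a compact spacelike shell with $r>0$. The frame components $\phi_{01}$ and $\phi_{11}$ and the radial extrinsic curvature can be chosen freely. The constraints are then ordinary differential equations for $\phi$, $r$ and their gradients.

We call smooth solutions of the constraints *admissible* if $(\phi,X)\in\mathcal U$, $\mu>0$ and $\mathcal P^{00}\neq0$. The second condition selects the branch that contains general relativity. The third says that the shell is not characteristic. We assume no smallness and impose no condition on $\Delta$.

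***Results.—*** We first determine what the Ricci coupling achieves on its own. For the model of Ref. [7], let $\Psi=8\alpha\psi-\beta$ and replace $u$ by $F$ in Eq. (9). The calculation in the Appendix gives

$$\begin{aligned}\Delta={}&\mu^4-3\beta F\phi^2\mu^2\Psi-3\phi^2\mu^2\Psi^2\Big(F-\frac\mu2+2\alpha X-\frac38\beta^2\phi^2\Big)\\&+\phi^4\Psi^2\Big(\frac9{16}\beta^2F^2-\alpha^2X^2\Big)+\frac38\phi^4\mu\Psi^3\,(3\beta F+4\alpha X).\end{aligned}\tag{13}$$

At $\nabla\phi=0$ this reproduces the static horizon discriminant of Ref. [17], up to a positive factor. For $\beta=0$ it then gives the familiar horizon bound $r^4\ge96f'^2$.

If $\alpha$, $\beta$ and $3\beta F+4\alpha X$ are positive and $\mu>0$, the last term restores hyperbolicity at large positive $\psi$. This agrees with the trend seen in Ref. [7]. However, take an untrapped sphere with $\phi\Psi\neq0$ and a timelike gradient orthogonal to $\nabla r$. Then $\mu=F$, and $\Delta\sim-\alpha^2\phi^4\Psi^2X^2$ is negative at large $X$. Such values occur in local analytic solutions (see the Appendix). Hence no value of $\beta$ excludes elliptic regions.

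The completed theory does exclude them.

**Theorem.** *Consider smooth, spherically symmetric solutions of the theory in the Proposition.*

*(i) Wherever $\mu\neq0$,*

$$\Delta=\Big[b^3\mu^4\,(a/a_0)^2\Big]^2>0 ,\tag{14}$$

*where $b$ and $a/a_0$ are smooth and positive on $\mathcal U$. No solution contains an elliptic region.*

*(ii) If $\mu>0$ at the start of a characteristic curve, it cannot reach zero along any portion of that curve that has finite coordinate length and lies in a compact subset of $\{r>0\}$.*

*(iii) Admissible data have a unique local spherical development, which depends continuously on the data.*

*Proof of (i).* In spherical symmetry,

$$\tfrac12\hat{\mathsf R}^2=\hat k\hat\psi+2\det\hat L,\qquad Y^4=24\mu^2\det Y,\qquad Y^3g=6\mu^2\operatorname{tr}Y-12\mu\det Y .$$

By Eq. (10), the first expression equals $3\hat\psi^2\det Y/(2\mu^2)$. The term $\hat{\mathsf R}Y\rho_\Phi$ is a contraction of the metric equation and vanishes. Equation (7) therefore becomes

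$$\mathcal S=4bu_{xx}\mu^2\,(\mathcal A\det Y-\operatorname{tr}Y),\qquad \mathcal A=\frac2\mu-\frac{3\zeta}{2u_{xx}}+\frac{3\hat\psi^2}{8u_{xx}\mu^4}.\tag{15}$$

There is no term independent of $Y$, which is the purpose of the construction. The Appendix shows that $u_{xx}=b^2/(8a_0^2)$ and that $\mathcal A$ is smooth across $f'=0$. Since $\delta Y_{ij}=a\,\delta\phi_{ij}$, we obtain

$$\mathcal P=b^3\mu^4(a/a_0)^2\,(\mathcal A\tilde Y-g).\tag{16}$$

The combination $\mathcal A\det Y-\operatorname{tr}Y$ is a smooth multiple of $E_\phi$, so it vanishes on solutions, even where $f'=0$. Consequently

$$\det(\mathcal A\tilde Y-g)=1+\mathcal A\,(\mathcal A\det Y-\operatorname{tr}Y)=1 .$$

This proves Eq. (14). By continuity it also holds at a regular centre.

*Proof of (ii).* Differentiate Eq. (9), and express $\Phi$ and $L$ through Eq. (5). The terms free of $\mu$, $Y$ and $\hat L$ add up to $[\dot u-2\kappa-cx(2u-1)]\nabla\lambda$, which vanishes by Eq. (18) below. What remains is

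$$\nabla\mu=\hat L\,\nabla\lambda+Y\Big[(p+2\sigma\mu)\nabla\lambda-\frac{\nabla r}{r}\Big]+\mu\Big[(p+2cx)\nabla\lambda-\frac{\nabla r}{r}\Big].\tag{17}$$

By Eq. (16), a characteristic tangent $\ell$ is null for the form $g-\mathcal AY$. This form has unit determinant. Hence $(g-\mathcal AY)\ell=\pm\epsilon\ell$, where $\epsilon$ exchanges the two frame components. In the Euclidean norm of the frame, it follows that $|\mathcal A|\,|Y\ell|\le2|\ell|$.

Let $C$ denote constants that depend only on bounds for $\nabla\phi$, $\nabla r$ and $1/r$, and on a compact subset of $\mathcal U$ containing $(\phi,X)$. For $0<\mu<1/C$, Eq. (15) gives

$$\mathcal A\ge\frac1\mu+\frac{a^2\hat\psi^2}{C\mu^4}.$$

Therefore $|Y\ell|\le2\mu|\ell|$. Using Eq. (10), we also have

$$|a\hat L\ell|\le\frac{|a\hat\psi|\,|\ell|}{1+a^2\hat\psi^2/(C\mu^3)}\le C\mu^{3/2}|\ell| .$$

Since $\nabla\lambda=a\nabla\phi$, Eq. (17) yields $|\ell\cdot\nabla\mu|\le C\mu|\ell|$ whenever $\mu$ is small. Grönwall's inequality then gives a positive lower bound on $\mu$.

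*Proof of (iii).* The Appendix reduces the equations to a $2\times2$ first-order system with speeds (12), coupled to ordinary differential equations in time. It also shows that the constraints propagate. By (i) the two speeds are real and distinct, so the system is symmetrizable hyperbolic. For such systems, smooth data determine a unique local solution in their domain of dependence, with continuous dependence in $H^s$ for $s>3/2$ [18]. ∎

The Ricci coupling can now be restored. On the range $F=1-\beta\phi^2/4>0$, introduce the metric $Fg_{\mu\nu}$ and the canonical scalar $\varphi$, with $d\varphi=\sqrt{F+3F'^2}\,d\phi/F$. The field $\varphi$ ranges over $\mathbb R$. For $\alpha>0$, the function $f=\alpha\phi^2/2$ of $\varphi$ falls under case (b) of the Proposition.

Apply the construction in these variables and transform back. The terms $R+X$ become $FR+X$. The density $\sqrt{-g}\,\mathcal G$ changes by the divergence of a current of order $\phi^2$, which multiplies $f$. The result is the action of Ref. [7] plus Horndeski terms of order $\phi^4$ and higher. A conformal factor depending only on $\phi$ does not change the characteristics. Thus, *for every $\alpha>0$ and every $\beta$, the model of Ref. [7] has a completion with no elliptic regions in spherical symmetry and with the same linear perturbations about $\phi=0$.*

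***Conclusions.—*** The strategy of Ref. [7] can be made exact. Horndeski interactions, fixed by $f$ through the linear system (3), turn the spherical discriminant into a perfect square. This holds for all data and at any curvature, inside or outside horizons. It requires no additional degrees of freedom and does not alter the four-derivative effective theory. The spherical elliptic regions of sGB gravity therefore depend on the choice of field variables and higher-order terms. This complements the observation in Ref. [6] that field redefinitions can change the type of the equations.

Our results have three main limitations. First, they concern spherical modes in the absence of additional matter. We make no claim about nonspherical perturbations at strong coupling. Second, although Eq. (14) holds at a regular centre, parts (ii) and (iii) are proved only for $r>0$.

Third, hyperbolicity does not imply global regularity. For example, at the bifurcation sphere of a static black hole, Eq. (15) gives $Y=2g/\mathcal A$ with $\mathcal A=48f'^2/r^4-2$ on the branch connected to Schwarzschild. The curvature there diverges as $r^4\to24f'^2$. For the quadratic coupling, a solution might also reach the edge of $\mathcal U$. At $\phi=0$ this edge is a singularity of the Lagrangian, since $(a/a_0)^2=1/(1+8\alpha X)$ there. Determining the end states of collapse in the completed theory remains a task for simulations.

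## Appendix

***Coefficient functions.—*** Put $N=z\bar y-y\bar z$. Equation (3) gives

$$\dot D=-2cN,\qquad \dot p=-p^2+c(2m-1),\qquad \ddot m=-2p\dot m-2cm^2 .$$

The combination $y\dot{\bar z}-\dot y\bar z+z\dot{\bar y}-\dot z\bar y$ is conserved and vanishes at $\lambda_0$. This implies $\dot N=2mD+2pN$. Differentiating Eq. (4), we then find

$$\begin{aligned}\dot x&=2(u+cx^2),& \dot u&=2\kappa+cx(2u-1),\\ \dot\kappa&=cu(u-1),& \dot b&=-(2p+3cx)b .\end{aligned}\tag{18}$$

Let $\partial_0=\partial/\partial\lambda_0$. Comparing initial conditions shows that $\partial_0(y,z)=-c_0(\bar y,\bar z)$ and $\partial_0\bar y=y-2z$. Hence

$$\partial_0p=-\frac{c_0D}{y^2},\qquad \partial_0m=-x\,\partial_0p,\qquad \partial_0\dot m=-2m\,\partial_0p,\tag{19}$$

$$\partial_0D=2(\dot yz-y\dot z)=4\int_{\lambda_0}^{\lambda}cz^2\,d\lambda' .\tag{20}$$

Equation (19) gives $\partial_0u=p\,\partial_0x$ and $2\partial_0\kappa=p^2\partial_0x$. It follows that $\partial_0\dot x=(2p+4cx)\partial_0x$, with $\partial_0x=-2$ at $\lambda=\lambda_0$. Integrating, we obtain

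$$\partial_0x=-\frac{2y^2}{D^2},\qquad u_x=p,\qquad 2\kappa_x=p^2,\qquad u_{xx}=\frac{b^2}{8a_0^2}.\tag{21}$$

*Positivity.* Integrating Eq. (20) gives

$$D=1-4\int_{\lambda_0}^{\lambda}d\lambda_1\int_{\lambda_1}^{\lambda}c(\lambda')\,z(\lambda';\lambda_1)^2\,d\lambda' .\tag{22}$$

So $D$ decreases as the interval between $\lambda_0$ and $\lambda$ grows. While $D>0$ and $y>0$, Eq. (19) shows that $p$ has the sign of $\lambda-\lambda_0$. Thus $y$ increases away from $\lambda_0$. Applying this to a shortest interval on which $y$ reaches zero gives a contradiction. Hence $y\ge1$ throughout $\{D>0\}$. At fixed $\lambda$ this set is an interval on which $\partial_0x\le-2$, so $\lambda_0(\lambda,x)$ is well defined and smooth.

*Range of $x$.* There are three ways in which this interval could end.

1. It ends at a zero of $D$. Then $|x|\to\infty$, because $\int d\lambda_0/D^2$ diverges.
2. It ends at a critical value $\lambda_*$ of $4f$. Then $x$ takes at least all values between $0$ and $2(\lambda-\lambda_*)$.
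3. It extends to $|\phi_0|=\infty$.

We now exclude the third case. Let $z_1,z_2$ solve $\ddot z=-cz$ with unit Wronskian, so that

$$z(\lambda;\lambda_0)=z_1(\lambda)\dot z_2(\lambda_0)-z_2(\lambda)\dot z_1(\lambda_0).$$

Write $\dot z_1+i\dot z_2=Je^{i\gamma}$. Then $\dot\gamma=c/J^2$. Restrict $\lambda'$ in Eq. (22) to a fixed interval, on which $z_1,z_2$ are linearly independent. The condition $D>0$ then implies $\int J^2d\lambda_0<\infty$.

Next, $\dot z$ has no zero with $\lambda\neq\lambda_0$. At a first such zero, $\ddot z=-cz$ would require $z\le0$, whereas Eq. (20) and the sign of $\dot y$ would require $z>0$. Since $\dot z\propto\sin[\gamma(\lambda_0)-\gamma(\lambda)]$, the angle $\gamma$ varies by at most $\pi$. The Cauchy-Schwarz inequality now gives

$$\int|d\phi_0|=2\int J\sqrt{\dot\gamma}\,|d\lambda_0|<\infty ,$$

which excludes the third case. This proves (a), and also (b) away from the critical point.

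*Critical points.* Use the parameter $\tau$ defined by $d\phi/d\tau=a$, with $\tau=0$ at $\phi_0$. Equation (3) becomes

$$\frac{dz}{d\tau}=a^2\dot z,\qquad \frac{d\dot z}{d\tau}=-\frac z4,\qquad \frac{dy}{d\tau}=a^2\dot y,\qquad \frac{d\dot y}{d\tau}=\frac{2z-y}4 .$$

This system is regular at $a=0$, and $a/a_0=\exp\int a'\,d\tau$ is smooth and positive. The system for $(\bar y/a_0^2,\bar z/a_0^2,\dot{\bar y},\dot{\bar z})$ is regular as well. Hence $X=-x/(2a^2)$ is smooth in $(\phi,\tau)$, and Eq. (21) gives

$$\partial_\tau X\big|_\phi=-(a_0/a)^2\,y^2/D^2<0 .$$

So $(\phi,\tau)\mapsto(\phi,X)$ maps $\{D>0\}$ diffeomorphically onto an open set, which we define to be $\mathcal U$. Each section of $\mathcal U$ at fixed $\phi$ is an interval containing $X=0$. At a critical point, $y=D=1$ and $1+8f''X=e^{-8f''\tau}$. This completes (b).

The functions $b,p,u,\kappa$ are therefore smooth on $\mathcal U$. So is

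$$\sigma=\frac{D^2}{6y^2}\Big[\frac{3(\dot yz-y\dot z)}{D}+\frac{\bar y}{2a_0^2\,y}\Big].\tag{23}$$

Since $cx=-X/2$ and $c\Pi_{\mu\nu}=\nabla_\mu\phi\nabla_\nu\phi/4$, the coefficients of $\mathcal E$ are smooth when it is written in terms of $\phi$. Finally, $a^2\zeta=4a^2\sigma^2-\sigma_X$, so $\zeta/u_{xx}$ and $1/u_{xx}$ are smooth too.

***The action.—*** Let $\mathcal E$ and $\mathcal S$ be any polynomials of weights three and four, with coefficients depending on $(\lambda,x)$. The Ricci and Bianchi identities give

$$\nabla_\mu\mathcal E^\mu{}_\nu=(\mathcal E_x)^\mu{}_\nu\nabla_\mu x+(\mathcal E_\lambda-\Phi\mathcal E_\Pi)^\mu{}_\nu\nabla_\mu\lambda-\mathcal T_\nu[\mathcal E_\Phi],$$

where $\mathcal T_\nu[M]=\frac12\delta^{\mu\alpha\alpha_2\alpha_3}_{\nu\beta\beta_2\beta_3}R^{\gamma\beta}{}_{\mu\alpha}\nabla_\gamma\lambda\,M^{\beta_2\beta_3}_{\alpha_2\alpha_3}$. Antisymmetrization over five indices vanishes in four dimensions, which gives

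$$\mathcal S\,\nabla_\nu\lambda=\tfrac12(\mathcal S_\Phi)^\mu{}_\nu\nabla_\mu x+(\partial\mathcal S)^\mu{}_\nu\nabla_\mu\lambda+\mathcal T_\nu[\mathcal S_{\mathsf R}],$$

with $\partial:=\partial_g+x\partial_\Pi$. Terms containing $\Pi$ vanish on contraction with $\nabla_\mu\lambda$. Thus the Noether identity $\nabla_\mu\mathcal E^\mu{}_\nu=-\mathcal S\nabla_\nu\lambda$ holds if

$$\mathcal S_{\mathsf R}=\mathcal E_\Phi,\qquad \mathcal S_\Phi=-2\mathcal E_x,\qquad Z:=\big(\partial\mathcal S+\mathcal E_\lambda-\Phi\mathcal E_\Pi\big)_{\Pi=0}=0 .\tag{24}$$

We verify these conditions for Eqs. (6) and (7). The first is immediate. The second follows from $b_x=-3\sigma b$, from $Y_x=-pg-c\Pi$, and from

$$\rho_\Phi^2+2\rho_x=\zeta Y^2+2u_{xx}Yg ,$$

which uses Eq. (21).

For the third, set $s=u+cx^2$. Then $\partial Y=-s$, and a dot acts as $\partial_\lambda+2s\partial_x$. From

$$\mathcal E_\Phi=b\big[\mathsf R+3\sigma Y^2+2(pg+c\Pi)Y+\kappa g^2+c(u-1)g\Pi\big]$$

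and Eq. (18), we find

$$Z_{\mathsf R}=\big[\dot b+(2p+3cx)b\big]Y-b\big[\dot u-2\kappa-cx(2u-1)\big]g=0 .$$

The first two conditions imply $Z_{\Phi\Phi}=-2Z_{x\mathsf R}$. Hence $Z$ is independent of $\mathsf R$ and affine in $Y$. It can therefore be evaluated at $\hat{\mathsf R}=0$ and to first order in $Y$, where

$$Z=bY\big(\rho_\Phi\,\partial\rho+\rho_\lambda-\Phi\rho_\Pi\big)_{Y=\Pi=0}.$$

At $Y=\Pi=0$ we have $\Phi=ug$, $\rho_\Phi=pg$, and

$$\partial\rho=[2\kappa+cx(u-1)-sp]g,\qquad \rho_\lambda=(\kappa_\lambda-pu_\lambda)g^2,\qquad \rho_\Pi=c(u-1-xp)g .$$

Equations (18) and (21) then give $Z=b[\dot\kappa-cu(u-1)]Yg^2=0$.

By the chain rule, conditions (24) also hold when $\phi$ is the field variable and $\mathcal S$ is replaced by $a\mathcal S$. For the rest of this section, let $\Phi$, $\Pi$ and $x=-2X$ be built from $\phi$. The relation $\mathcal E_{\Phi\Phi}=-2\mathcal E_{x\mathsf R}$ forces the form

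$$\begin{aligned}\mathcal E={}&\mathsf R(w_1\Phi+w_2g+w_3\Pi)-\Phi^2\big(\tfrac13w_{1x}\Phi+w_{2x}g+w_{3x}\Pi\big)\\&+\Phi g(w_4g+w_5\Pi)+g^2(w_6g+w_7\Pi).\end{aligned}\tag{25}$$

With $K=6w_6+2xw_7$, the relations $Z_{\mathsf R}=Z_\Phi=0$ give

$$2w_{2x}+2xw_{3x}+w_3=w_{1\phi},\qquad 2w_4+xw_5=-w_{2\phi},\qquad w_7=K_x-w_{4\phi}.\tag{26}$$

These extend to $f'=0$ by continuity. They show that $w_1,w_2,w_3,w_5,K$ determine $\mathcal E$.

Equations (25) and (26) are Horndeski's form of the metric equations [14]. For the Lagrangian (2), the coefficients are

$$\begin{gathered}w_1=4f'-XG_{5X},\qquad w_2=-G_4+2XG_{4X}-XG_{5\phi},\qquad w_3=4f''+G_{4X}-G_{5\phi},\\ w_5=2G_{4\phi X}-\tfrac12(G_{3X}+G_{5\phi\phi}),\qquad K=-\tfrac12G_2+XG_{3\phi}-2XG_{4\phi\phi}.\end{gathered}\tag{27}$$

To check this, read off $w_1,w_2,w_4,K$ from Eqs. (3.2)–(3.10) and (A.13)–(A.14) of Ref. [15]. Equation (26) then has a unique smooth solution for $w_3$ and $w_5$.

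Our $\mathcal E$ has $w_1=ab$, which equals $4f'$ at $X=0$. The following functions are therefore smooth on $\mathcal U$:

$$\begin{aligned}G_5&=\int_0^X\frac{4f'-w_1}{X'}\,dX', & G_4&=-w_2+X(2w_3-8f''+G_{5\phi}),\\ G_3&=\int_0^X(4G_{4\phi X}-G_{5\phi\phi}-2w_5)\,dX', & G_2&=-2K+2XG_{3\phi}-4XG_{4\phi\phi}.\end{aligned}\tag{28}$$

By the first relation in Eq. (26), they solve Eq. (27). The metric equation of (2) is thus $\mathcal E$, and the Noether identity gives $E_\phi=2a\mathcal S$.

It remains to prove (c). The construction is covariant under $f\to\varepsilon f$, $X\to X/\varepsilon$, so each order in $f$ carries a definite power of $X$. To first order in $f$,

$$\tau=-X+a'X^2,\qquad p=\frac\tau4,\qquad \kappa=0,\qquad \sigma=\frac\tau3+\frac{a'\tau^2}{12}.$$

Substitution into Eq. (6) gives $w_5=-a/2$ and $K=-X/2+a'X^2$. To second order, $u=1+a^2X^2/4$ and $b=1-a^2X^2$. Inserting these into $w_1=ab$, $w_2=-bu$, $w_3=b(a'+a^2X/2)$ and Eq. (28) yields Eq. (8). This completes the proof of the Proposition.

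***Characteristic speeds and constraints.—*** Take Gaussian coordinates, $g_{ij}dx^idx^j=-dt^2+e^{2B}d\chi^2$, with frame $e_0=\partial_t$ and $e_1=e^{-B}\partial_\chi$. Let $\mathbf q$ collect $\phi$, $r$ and the frame components of their gradients.

The reduced scalar equation is affine in $\phi_{00}$, with coefficient $\mathcal P^{00}/\mu^2$. Together with Eq. (10), it prescribes $\phi_{00}$, $\nabla_i\nabla_jr$ and $k$ as smooth functions of $(\mathbf q,\phi_{01},\phi_{11})$. The definitions of the gradients and Hessians then read $e_0\mathbf q=\mathbf F_0$ and $e_1\mathbf q=\mathbf F_1$.

We evolve $\mathbf q$ by the first of these equations, and $B$ by $\partial_t^2B+(\partial_tB)^2=k$. The Ricci identity for $\nabla_i\phi$ supplies

$$e_0\phi_{11}=e_1\phi_{01}+\dots,\qquad \mathcal P^{00}e_0\phi_{01}=-2\mathcal P^{01}e_1\phi_{01}-\mathcal P^{11}e_1\phi_{11}+\dots\tag{29}$$

After replacing $e_1\mathbf q$ by $\mathbf F_1$, the omitted terms are algebraic in the unknowns $(\mathbf q,B,\partial_tB,\phi_{01},\phi_{11})$. The principal part is block diagonal. One block is zero, and the other has the speeds (12).

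The constraint is $\mathbf C:=e_1\mathbf q-\mathbf F_1=0$. On using the evolution equations,

$$e_0\mathbf C=e_1\mathbf F_0-(\partial_tB)\,e_1\mathbf q-e_0\mathbf F_1$$

becomes affine in $\mathbf C$. Its inhomogeneous term measures the failure of the prescribed Hessians to obey the Ricci identities. For $\phi$ this term vanishes by Eq. (29).

For $r$, its vanishing is a pointwise identity, which we check as follows. Choose any spherical configuration that realizes the prescribed values of $\mathbf q$, $k$, $\nabla_i\nabla_jr$, $\phi_{ij}$ and $\nabla_l\phi_{ij}$ at one point. All field equations hold at that point, so the Noether identity gives $\nabla^i\mathcal E_{ij}=0$ there. Now $\mathcal E_{ij}$ is $2b\mu/r$ times the adjugate of the difference between $\nabla_i\nabla_jr$ and its prescribed expression. That difference therefore has zero curl at the point, which is the required identity. Thus $e_0\mathbf C$ is linear and homogeneous in $\mathbf C$, and the constraints propagate.

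The same reduction applies to the model of Ref. [7]. For $\phi\Psi\ne0$ one can arrange $\mathcal P^{00}\neq0$ by the choice of $\phi_{11}$. The Cauchy-Kovalevskaya theorem then gives local analytic solutions for either sign of $\Delta$.

***The Ricci coupling alone.—*** For the model of Ref. [7], put $\lambda=2\alpha\phi^2$, $\eta=\beta/(8\alpha)$ and $\omega=1/(16\alpha^2\phi^2)$, so that $F=1-\eta\lambda$. Build $\Phi$, $\Pi$ and $x$ from $\lambda$, and define

$$Y=\Phi-Fg,\qquad \hat{\mathsf R}=\mathsf R-\tfrac12\eta g^2 .$$

Then $\hat\psi=\Psi/(8\alpha)$. The metric equation and the spherical scalar equation take the form

$$\mathcal E=\hat{\mathsf R}Y-\tfrac12\eta Fg^3+\omega\big(\tfrac14\Pi g^2-\tfrac1{24}xg^3\big),\qquad \mathcal S=\tfrac12\hat{\mathsf R}^2+\tfrac12\omega\operatorname{tr}Y+Q,$$

where $Q=\omega(2F-\mu+4\alpha X)-3\eta^2$. Equation (10) is replaced by

$$2\mu\hat L=\hat\psi Y+\Theta,\qquad \mu\hat k=\hat L\times Y+t_- .$$

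Here $t_\pm=-3\eta F\pm X/2$ are the eigenvalues of $\Theta=t_+g+\omega\Pi/2$. Eliminating $\hat L$ and $\hat k$ gives

$$2\mu^2\mathcal S=3\hat\psi^2\det Y+(2\hat\psi\Theta+\omega\mu^2g)\times Y+t_+t_-+2\mu\hat\psi t_-+2\mu^2Q .$$

Hence $\omega\mathcal P$ is the adjugate of $3\hat\psi^2Y+2\hat\psi\Theta+\omega\mu^2g$. On solutions, its determinant is

$$\omega^2\Delta=\det(2\hat\psi\Theta+\omega\mu^2g)-3\hat\psi^2\big(t_+t_-+2\mu\hat\psi t_-+2\mu^2Q\big).$$

Expanding this expression gives Eq. (13).
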